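# Decomposition of Phase Fronts in All Even Resonances of Forced Oscillatory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decomposition of a $\pi$-front into $n$ fronts of phase shift $\pi/n$, conjectured by Elphick, Hagberg and Meron, is proved for the amplitude equation of every $2n{:}1$ band with $n\ge2$. It occurs at all forcing strengths below an explicit threshold, at which the phase and the amplitude of a locked state relax at equal rates. Weak nongradient terms make the fronts travel. Above the threshold the gradient equation admits no decomposition into stable fronts, although the $\pi$-front may still be unstable.

---

An oscillator locked at $1/2n$ of a forcing frequency can take any of $2n$ equivalent phases. In an extended medium, domains of different phase meet at fronts, and the fate of these fronts selects the pattern. In the 2:1 band a $\pi$-front turns into a traveling Bloch front as the forcing weakens [1]. Elphick, Hagberg and Meron found that in the 4:1 band it splits into two $\pi/2$-fronts [2,3]. They treated this case perturbatively, around a parameter value where the equations decouple. From simulations of the 6:1 and 8:1 bands they conjectured a splitting into $n$ fronts in every $2n{:}1$ band.

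Later work concerns mainly $n=2$. Four-phase patterns have been studied in experiments and models [4]. The stationary equations for $n=2$ also describe domain walls in binary condensates, whose stability and uniqueness are known [5–7]. In field theories with $Z_N$ symmetry, walls between nonadjacent vacua were found to be unstable at weak anisotropy [8]. Generic gradient systems relax to chains of stationary fronts [9], but that theorem does not say which fronts appear. To our knowledge, neither a threshold nor a proof of decomposition has been given for $n\ge3$.

In this Letter we give both, for every $n$ and with no assumption that the forcing is weak or close to threshold. The main step is to exclude stationary fronts that skip a phase state.

Consider the forced Ginzburg-Landau equation

$$A_t=(1+i\alpha)A_{xx}+f(|A|^2)A+i(\nu+\beta|A|^2)A+\gamma A^{*\,2n-1},\qquad f(s)=1-\sum_{k=1}^{n-1}m_ks^k, \tag{1}$$

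where the $m_k\ge0$ are not all zero. After a rescaling of $x$, this includes the models analyzed and simulated in [2]. Write $\epsilon=(\nu,\alpha,\beta)$ and $A=p+iq=re^{i\theta}$, and let $s=r^2$. At $\epsilon=0$, Eq. (1) is the gradient flow of $E=\int(\frac12|A_x|^2+W)\,dx$, where

$$W=V(r)+\frac{\gamma}{2n}r^{2n}(1-\cos2n\theta),\qquad V'(r)=-rf(r^2)-\gamma r^{2n-1}.$$

The function $\Gamma(s)=-f(s)/s^{n-1}$ first increases and then possibly decreases. For $0<\gamma<\sup\Gamma$, let $\lambda^2$ be the first root of $\Gamma=\gamma$ and $\Lambda^2\le\infty$ the second, and set $V(\lambda)=0$. The phase states $e_j=\lambda e^{ij\pi/n}$ are then the only zeros of $W\ge0$ in $r<\Lambda$. We call the rays through them *state rays*, and the $n$ lines halfway between these rays *pass lines*. Reflection in any such ray or line preserves $W$. The $\pi$-front $a(x)$ is the odd, real, stationary solution going from $\lambda$ to $-\lambda$.

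Uniform amplitude and phase perturbations of $e_j$ decay at the rates $\kappa_r^2=V''(\lambda)$ and $\kappa_\theta^2=2n\gamma\lambda^{2n-2}$. Their difference is $2[(2n-1)f-sf']$ at $s=\lambda^2$. Hence $\kappa_\theta<\kappa_r$ exactly when $\gamma<\gamma_d$, where

$$\gamma_d=\Gamma(s_d),\qquad \sum_{k=1}^{n-1}(2n-1-k)\,m_ks_d^k=2n-1 . \tag{2}$$

Here $\Gamma$ and $\Gamma'$ are positive at $s_d$, so $\gamma_d$ lies inside the band. In particular,

$$\gamma_d=\frac{n-1}{2n-1}\quad\text{for } f=1-s^{n-1},\qquad \gamma_d=\frac{(2n-2)^{n-2}}{(2n-1)^{n-1}}\quad\text{for } f=1-s .$$

Both give the value $1/3$ of [2] when $n=2$. Since $-f'(s)/s^{n-2}$ is nonincreasing, $\gamma<\gamma_d$ implies

$$-f'(s)>(2n-1)\gamma s^{n-2}\qquad(0<s\le\lambda^2). \tag{3}$$

Given a front $\Phi$ from $e_0$ to $e_1$, let $\Phi_j=e^{i(j-1)\pi/n}\Phi(x-x_j)$ and form the chain

$$\Psi=e_0+\sum_{j=1}^n(\Phi_j-e_{j-1}),\qquad d_j=x_{j+1}-x_j .$$

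We say that a solution *decomposes* if, up to the symmetry $A(x)\to-A(-x)$, there are positions $x_j(t)$ with $\|A-\Psi\|_{H^1}\to0$ and all $d_j\to\infty$. A front is *linearly stable* if its spectrum lies strictly in the left half plane, apart from a simple translation eigenvalue.

**Theorem.** *Let $n\ge2$.*

*(A) Let $\gamma<\gamma_d$ and $\epsilon=0$. Suppose that $A_0\in a+H^1(\mathbb R)$, that $\sup|A_0|<\Lambda$, and that the curve $A_0(x)$ crosses each pass line once. Then the solution either converges to a translate of $a$ or decomposes into linearly stable fronts. It decomposes if $E(A_0)<E(a)$.*

*(B) Let $\gamma<\gamma_d$ and let $\epsilon$ be small enough. The $\pi$-front remains stationary and has exactly one unstable direction. Every solution that starts $H^1$-close to it, and off its stable manifold of codimension one, decomposes into linearly stable fronts. These share a speed $c(\epsilon)$, and*

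$$x_j=ct+O(\ln t),\qquad \min_jd_j=\kappa_0^{-1}\ln t+O(1), \tag{4}$$

*where $\kappa_0\to\kappa_\theta$ as $\epsilon\to0$.*

*(C) Let $\gamma>\gamma_d$ and $\epsilon=0$. No solution with $\sup|A_0|<\Lambda$ decomposes into linearly stable fronts.*

We begin with the gradient equation and assume $\gamma<\gamma_d$ until stated otherwise. Real and imaginary perturbations of $a$ evolve under $-L_+$ and $-L_-$, where

$$L_+=-\partial_x^2+V''(a),\qquad L_-=L_+-2a^2\bigl[-f'(a^2)-(2n-1)\gamma a^{2n-4}\bigr]. \tag{5}$$

The ground state of $L_+$ is $a'$, with eigenvalue zero. By (3), $L_-$ has a negative eigenvalue. The operator $L_--2n\gamma a^{2n-2}$ annihilates $a$, whose only zero is at $x=0$, so it is nonnegative on functions that vanish there. Thus $L_-$ has no other nonpositive eigenvalue, and the $\pi$-front is a saddle with one unstable direction.

Next we determine where the instability can lead. A stationary solution $B$ of finite energy tends to phase states at both ends and satisfies $B''=\nabla W$ and $|B'|^2=2W$. Along it,

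$$\tfrac12s''=|B'|^2-sf(s)-\gamma s^n\cos2n\theta\;\ge\;|B'|^2+rV'(r). \tag{6}$$

If $B$ is nonconstant and $|B|\le\lambda$, it follows that $|B|<\lambda$ everywhere.

**Proposition 1.** *Let $B$ be such a solution, and suppose that it crosses no pass line twice. Then $B$ is a rotated $\pi$-front, or it joins two neighboring states with strictly monotone phase.*

Rotate $B$ so that it starts at $e_0$. If it is real, it is a $\pi$-front. Otherwise consider $J=r^2\theta'$, which obeys $J'=\gamma r^{2n}\sin2n\theta$. The product $\theta J$ increases from zero while $|\theta|<\pi/2n$. After a reflection we may therefore assume that $J>0$ until $B$ has crossed its first pass line.

Suppose that $J$ later has a first zero. If $B=0$ there, then $B$ crosses that pass line again. If $B\ne0$ and $\sin2n\theta=0$, then $B$ is tangent to a line of symmetry and so lies in it, which is impossible. In the remaining case $\sin2n\theta<0$. Then $J$ becomes negative and decreases until $B$ recrosses the last pass line. Hence $J>0$ throughout, and $\theta$ increases from $0$ to $k\pi/n$ for some $k\le n$. We must show that $k=1$.

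We use the variable $U=p+q$, which decouples the 4:1 problem at threshold [2] and also underlies bounds in [7]. Put $\theta_*=\lfloor n/2\rfloor\pi/n$. We claim that

$$W_p+W_q<V'(U)\qquad\text{if } 0<U\le\lambda,\quad 0<\theta\le\theta_*,\quad\theta\neq\pi/2 . \tag{7}$$

Let $\sigma=\sin2\theta$, so that $U^2=r^2(1+\sigma)$. Direct calculation gives

$$U[V'(U)-W_p-W_q]=U^2[f(r^2)-f(U^2)]-\gamma U^{2n}+\gamma r^{2n}[\cos2n\theta-\sin(2n-2)\theta].$$

Integrating (3) gives

$$f(s)-f(y)>\frac{2n-1}{n-1}\,\gamma\,(y^{n-1}-s^{n-1})\qquad(s<y\le\lambda^2). \tag{8}$$

By (8) and $(1+\sigma)^n\ge1+n\sigma+\frac12n(n-1)\sigma^2$, the preceding expression exceeds $\gamma r^{2n}$ times

$$\bigl[(n-1)\sigma-\sin(2n-2)\theta\bigr]+\bigl[\tfrac12n^2\sigma^2-2\sin^2n\theta\bigr].$$

The first bracket is nonnegative because $|\sin mz|\le m|\sin z|$ for integer $m$. The same inequality handles the second bracket for even $n$. For odd $n$ we need $|\sin n\theta|\le\frac n2\sigma$. When $\theta\le\pi/2n$ this follows from the concavity of the sine. When $\pi/2n\le\theta\le\theta_*$ we have $\frac n2\sigma\ge\frac n2\sin(\pi/n)\ge1$. This proves (7).

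Now follow $B$ in either direction of $x$, with primes taken along that direction. Start at a point where $0<U<\lambda$. Suppose that $U$ reaches $\lambda$, possibly at infinity, while $0\le\theta\le\theta_*$. Until then $U''<V'(U)<0$ by (7). So $U'>0$, and $\frac12U'^2-V(U)$ decreases strictly to a nonnegative limit. At the starting point, therefore,

$$U'>\sqrt{2V(U)} . \tag{9}$$

Apply this at a crossing of a state ray, with axes chosen so that the ray is $\theta=0$ and $\theta$ increases. If $r'\le0$ there, then $U'\le|B'|=\sqrt{2V(U)}$, contrary to (9). We obtain a trapping property:

(T) *If $B$ leaves a state ray with $r'\le0$, then $r(\cos\psi+\sin\psi)<\lambda$ after it has turned through any angle $\psi\le\theta_*$. In particular it cannot end at a phase state within that angle.*

If $2\le k\le2\lfloor n/2\rfloor$, the state ray with index $\lfloor k/2\rfloor$ is within $\theta_*$ of both ends of $B$. In one of the two directions $r'\le0$ there, which contradicts (T).

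The case $k=n$ with $n$ odd remains. The symmetry $B(x)\to-B^*(-x)$ lets us assume that $r'\ge0$ at $\theta=\pi/2$. By (T), $r'<0$ at $\theta_*$ and $r'>0$ at $\pi-\theta_*$. So after $\theta_*$ the derivative $r'$ has a first zero, at an angle $\phi\le\pi/2$, and $s''\ge0$ there. Introduce

$$Q=2p'q'+2f(s)pq+\frac{\gamma}{n-1}s^n\sin(2n-2)\theta .$$

The stationary equation gives

$$Q'=ss'\Bigl[f'(s)\sin2\theta+\frac{2n-1}{n-1}\gamma s^{n-2}\sin(2n-2)\theta\Bigr].$$

By (3) the bracket is nonpositive on $[0,\pi/2]$. Hence $Q$ does not decrease between $\theta_*$ and $\phi$.

At $\theta_*$ we have $\sigma=\sin(\pi/n)\le\sin(2\pi/n)$. Property (T), applied backward from $\pi-\theta_*$ with $\psi=\pi/n$, shows that $U<\lambda$ at $\theta_*$. We may thus apply (9) backward from $\theta_*$ to $e_0$. Since $U'^2=2V(r)+2p'q'$ on a state ray, this gives $p'q'>V(U)-V(r)$. Also $\sin(2n-2)\theta_*=-\sigma$. With (8) we get, at $\theta_*$,

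$$Q>\int_s^{s(1+\sigma)}\bigl[f(s)-f(y)-\gamma y^{n-1}\bigr]dy-\frac{\gamma s^n\sigma}{n-1}\;\ge\;\frac{\gamma s^n}{n-1}\bigl[(1+\sigma)^n-1-2n\sigma\bigr]>0 .$$

The last step follows from the binomial expansion through third order, because $(n-1)\sigma\ge\sqrt3$ and $(n-2)\sigma\ge\sqrt3/2$ for $n\ge3$.

At $\phi$ the velocity is perpendicular to the radius, so $2p'q'=-|B'|^2\sin2\phi$. Equation (6) and $s''\ge0$ then give

$$Q\le\gamma s^nT(\phi),\qquad T(\phi)=\frac{\sin(2n-2)\phi}{n-1}-\sin2\phi\cos2n\phi .$$

Now $T(\pi/2)=0$, and $T'=(2n+2)\sin2\phi\,\sin2n\phi\ge0$ on $[\theta_*,\pi/2]$. So $Q\le0$ at $\phi$. This contradiction proves Proposition 1.

The fronts of the second kind are the $\pi/n$-fronts. Their existence will follow from the dynamics.

**Proposition 2.** *The $\pi/n$-front from $e_0$ to $e_1$ is unique up to translation and is linearly stable.*

We extend to all $n$ the sliding and ground state arguments used for $n=2$ [5,7]. Measure $\theta$ from the pass line, so that the front lies in the convex sector $|\theta|<\pi/2n$, $r<\lambda$. Use the coordinates $u+iv=re^{i(\theta-\pi/4)}$. In the sector, (3) gives

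$$W_{uv}=sf'\cos2\theta-(2n-1)\gamma s^{n-1}\cos(2n-2)\theta<-2(2n-1)\gamma s^{n-1}\cos n\theta\,\cos(n-2)\theta<0 .$$

Let $(u_\pm,v_\pm)$ be the two end states. We first show that $u_-<u<u_+$ and $v_-<v<v_+$ along the front. The bounds $u<u_+$ and $v>v_-$ hold in the whole sector, and so does $u>u_-$ if $n=2$. For $n\ge3$, take a point of the sector with $u\le u_-$ and lower $v$ until the bounding state ray is reached. There $W_u\le0$, so $W_u<0$ at the original point. Thus $u''<0$ wherever $u\le u_-$, which forces $u>u_-$. Reflection gives $v<v_+$.

For two such fronts put $w=B_1(x+\tau)-B_2(x)$. Then $w''=Hw$, where the averaged Hessian $H$ has negative off-diagonal entries. For $\tau$ bounded below, there is an $X$ such that $H$ is positive definite wherever $|x|\ge X$ and a component of $w$ is negative. On the right, both fronts are near the final state. On the left, $B_2$ is near the initial state, and by the strict bounds a negative component forces $B_1$ to be near it too. Testing the equation with the negative part of $w$ shows that $w\ge0$ on $[-X,X]$ implies $w\ge0$ everywhere.

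Hence $w\ge0$ for large $\tau$, while this fails for very negative $\tau$. Lower $\tau$ to the last value at which it holds. By the strong maximum principle, either $w\equiv0$ or both components are positive. Positivity would allow a further decrease, so $w\equiv0$, which is uniqueness.

Taking $B_1=B_2$ shows that the front is monotone, and the maximum principle gives $u',v'>0$. The second variation of $E$ in the direction $(\xi u',\zeta v')$ equals

$$\int\bigl[u'^2\xi'^2+v'^2\zeta'^2-W_{uv}\,u'v'(\xi-\zeta)^2\bigr]dx .$$

It is nonnegative and vanishes only for translations. The essential spectrum of the second variation starts at $\kappa_\theta^2>0$, so Proposition 2 follows.

**Proposition 3.** *For data as in (A) there are times $t_k\to\infty$ along which $A$ approaches, in $H^1$ and up to the symmetry, either translates of $a$ or chains $\Psi$ with diverging gaps. The first alternative requires $E(A_0)\ge E(a)$.*

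By the maximum principle, $|A|$ is bounded by the solution of $\dot\rho=-V'(\rho)$ with $\rho(0)=\sup|A_0|$, and $\rho\to\lambda$. The signed distance $\ell$ from $A$ to a pass line obeys $\ell_t=\ell_{xx}+b(x,t)\ell$ with bounded $b$, because $W$ is symmetric about the line. It has nonzero limits as $x\to\pm\infty$. The number of sign changes of such a solution cannot increase [10], so each pass line is crossed once at all times.

Since $\dot E=-\|A_t\|^2$ and $E\ge0$, we can choose $t_k$ with $\|A_t(t_k)\|\to0$. The profiles $A(t_k)$ are then bounded in $H^2$ on unit intervals, uniformly. Fix small discs around the phase states in which $W$ is uniformly convex. Each point where the profile is outside these discs carries a definite energy in a unit neighborhood. After passing to a subsequence, such points therefore form finitely many clusters of bounded size and diverging separation.

Near each cluster the profiles converge in $C^1_{\rm loc}$ to a nonconstant stationary solution of finite energy with $|B|\le\lambda$. Between and beyond the clusters they stay in one disc, around some $e_j$. Multiplying the equation by $A-e_j$ bounds $\|A-e_j\|_{H^1}^2$ there by boundary terms and $C\|A_t\|^2$. So the convergence to the string of stationary solutions holds in $H^1$.

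The whole string crosses each pass line once, and Proposition 1 applies to every member. A $\pi$-front crosses all $n$ pass lines and a $\pi/n$-front crosses one. The string is therefore a single $\pi$-front, or $n$ of the $\pi/n$-fronts turning in the same sense. In the first case $E(t_k)\to E(a)$. This proves Proposition 3. Applied to $a$ plus a small multiple of its unstable mode, it also shows that the $\pi/n$-front exists.

We now restore the nongradient terms. The implicit function theorem continues the phase states, and it continues $a$ as a stationary front within the class of odd functions. By Proposition 2 it also continues $\Phi$ as a traveling front. Projecting on $\Phi'$ gives the speed in terms of the gradient profile:

$$c\,\|\Phi'\|^2=-\int\bigl[(\nu+\beta r^2)r^2\theta'+\alpha\,{\rm Im}(\Phi''^*\Phi')\bigr]dx+O(|\epsilon|^2). \tag{10}$$

The coefficient of $\nu$ is nonzero because $\theta'>0$. So the fronts do travel for generic small $\epsilon$.

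It remains to control a chain for all later times. The reduction to equations for the positions follows Ei [11], and we include the estimates that we need. For the sake of (C) we also allow $\gamma>\gamma_d$, with $\Phi$ any linearly stable front from $e_0$ to $e_1$ that satisfies $|\Phi|\le\lambda$.

**Proposition 4.** *If $\gamma<\gamma_d$, there is a $\delta>0$ with the following property. For $|\epsilon|<\delta$, every solution that comes within $\delta$ in $H^1$ of a chain with gaps larger than $1/\delta$ decomposes and obeys (4). If $\gamma>\gamma_d$ and $\epsilon=0$, no solution decomposes into copies of $\Phi$.*

Work in the frame moving with speed $c$, and write Eq. (1) as $A_t=(1+i\alpha)A_{xx}+cA_x+G(A)$. Brackets denote the real $L^2$ product. Let $\kappa=\min(\kappa_r,\kappa_\theta)$. At $\epsilon=0$ the spatial eigenvalues $\pm\kappa_r,\pm\kappa_\theta$ of a phase state are simple. The slow pair therefore continues to real values $\kappa_-$ and $-\kappa_+$.

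Let $\chi$ be the adjoint zero mode, with $\langle\Phi',\chi\rangle=1$. Its spatial eigenvalues have the opposite signs, so

$$\begin{aligned}\Phi-e_1&\simeq v_+e^{-\kappa_+x},&\chi&\simeq\chi_+e^{-\kappa_-x}&&(x\to+\infty),\\ \Phi-e_0&\simeq v_-e^{\kappa_-x},&\chi&\simeq\chi_-e^{\kappa_+x}&&(x\to-\infty).\end{aligned} \tag{11}$$

The errors and their derivatives are $O(e^{-(\kappa+\eta)|x|})$ for some fixed $\eta>0$. The coefficients are continuous in $\epsilon$. We take $\epsilon$ so small that all tails are $O(e^{-0.95\kappa|x|})$.

At $\epsilon=0$ define

$$M=-2\kappa^2\,v_+\cdot(e^{i\pi/n}v_-)/\|\Phi'\|^2 .$$

If $\gamma<\gamma_d$, the slow direction is the phase. The vectors $v_\pm$ are nonzero, since the fast stable and unstable manifolds of a phase state lie on its ray. The two fronts that meet at $e_1$ lie on opposite sides of that ray, so $M>0$.

If $\gamma>\gamma_d$, the slow direction is the amplitude. By (6), $y=\lambda^2-|\Phi|^2>0$ obeys $y''\le(\kappa_r^2+o(1))y$ in both tails. By comparison, its exponential decay rate is at most $\kappa_r$. So $v_\pm$ are nonzero and point inward, and $M<0$.

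Write $A=\Psi+w$ and fix the $x_j$ by $\langle w,\chi_j\rangle=0$, where $\chi_j$ is $\chi$ rotated and shifted like $\Phi_j$. Set

$$z_j=e^{-\kappa d_j},\qquad S=\sum_{j=1}^{n-1}z_j,\qquad d_0=d_n=\infty .$$

With $\mathcal L$ the linearization at $\Psi$,

$$w_t=\mathcal Lw+R+\sum_j\dot x_j\Phi_j'+O(|w|^2),\qquad R=G(\Psi)-\sum_jG(\Phi_j).$$

The residual is bounded by products of tails of different fronts, so $R=O(S^{0.9})$ in $L^2$ and $L^\infty$. The same bound holds for $\mathcal L^\dagger\chi_j$. Differentiating the constraints gives

$$\dot x_j=-\langle R,\chi_j\rangle+O(S^{1.8}+\|w\|_{H^1}^2). \tag{12}$$

Linear stability and a partition of unity with one piece per front give $\langle\mathcal Lw,w\rangle\le-\mu\|w\|_{H^1}^2$ for some $\mu>0$, when $S$ and $\epsilon$ are small. The differentiated equation gives

$$\frac d{dt}\|w_x\|^2\le C\bigl(\|w\|_{H^1}^2+\|R\|^2+\textstyle\sum_j\dot x_j^2\bigr).$$

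Let $N=\|w\|^2+\mu'\|w_x\|^2$ with a small fixed $\mu'>0$. After reducing $\mu$, and as long as $N$ and $S$ are small,

$$\dot N\le-\mu N+CS^{1.8}. \tag{13}$$

By (12) and (13), the region $N\le S^{3/2}$ is invariant while $S$ is small. Outside it, $N$ decays exponentially and $|\dot x_j|\le C\sqrt N$. The fronts therefore move only by $O(\sqrt{N(0)})$ before the solution enters the region, which it does in finite time.

To evaluate $\langle R,\chi_j\rangle$, cut the line at the midpoints of the gaps. On the piece containing $x_j$ put $h=\Psi-\Phi_j$. There $R=\mathcal L_jh+O(|h|^2)$, where $\mathcal L_j$ is the linearization at $\Phi_j$. The quadratic term and the other pieces contribute $O(S^{1.3})$. Since $\mathcal L_j^\dagger\chi_j=0$, the linear term integrates to the boundary values of

$$(1+i\alpha)h'\cdot\chi_j-(1+i\alpha)h\cdot\chi_j'+c\,h\cdot\chi_j .$$

Inserting (11), we find in the invariant region

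$$\dot x_j=M_+e^{-\kappa_+d_{j-1}}-M_-e^{-\kappa_-d_j}+O(S^{1+\eta'}), \tag{14}$$

with a fixed $\eta'>0$. The constants $M_\pm$ are continuous in $\epsilon$. They equal $M$ at $\epsilon=0$, where $\chi=\Phi'/\|\Phi'\|^2$.

With $z_j^\pm=z_j^{\kappa_\pm/\kappa}$, Eq. (14) gives

$$\dot S=-\kappa M_+\sum_jz_j(z_j^+-z_{j-1}^+)-\kappa M_-\sum_jz_j(z_j^--z_{j+1}^-)+O(S^{2+\eta'}).$$

At $\epsilon=0$ each sum equals $\frac12\sum_{j=1}^n(z_j-z_{j-1})^2$, which is comparable to $S^2$ because $z_0=z_n=0$. By homogeneity and continuity, for small $\epsilon$ the sums are positive and comparable to $S^{1+\kappa_\pm/\kappa}$. Put $\kappa_0=\min\kappa_\pm$. Then $-\dot S/M$ lies between two positive multiples of $S^{1+\kappa_0/\kappa}$.

For $M>0$ it follows that $S^{\kappa_0/\kappa}$ is comparable to $1/t$. Hence $w\to0$, all gaps diverge, and $\dot x_j=O(1/t)$, which gives (4). For $M<0$, a decomposing solution would eventually stay in the invariant region with $S\to0$. But $\dot S>0$ there. This proves Proposition 4.

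The Theorem now follows. Part (C) is the second half of Proposition 4, since $\limsup_{t\to\infty}\sup_x|A|\le\lambda$. Propositions 3 and 4 prove (A) whenever the solution approaches a chain, and in particular when $E(A_0)<E(a)$.

For (B), remove translations by requiring the perturbation to be orthogonal to $a'$. By the analysis of (5), the $\pi$-front becomes a hyperbolic equilibrium of a semilinear parabolic equation in $H^1$, with one unstable direction. We use the standard saddle point property [12]. Solutions that remain in a small ball form the stable manifold. All others that start close enough leave the ball arbitrarily near the unstable manifold, which depends continuously on $\epsilon$.

At $\epsilon=0$ the two exit points of the unstable manifold have $E<E(a)$. They are $C^1$-close to $a$, so they cross each pass line once. Their orbits therefore reach the open set of Proposition 4 in finite time. By continuous dependence, so do the orbits of nearby points for small $\epsilon$. This proves (B). Its case $\epsilon=0$ also settles the remaining alternative in (A), where the solution comes arbitrarily close to a translate of $a$. ∎

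Unlike the Ising-Bloch bifurcation, decomposition is governed by a property of the uniform states. It need not begin where the $\pi$-front loses stability. For $f=1-s^{n-1}$ the two events coincide: the bracket in (5) is $[(n-1)-(2n-1)\gamma]a^{2n-4}$, so the $\pi$-front is linearly stable above $\gamma_d$ and decomposes below it. This is the conjectured scenario, for every $n$.

If instead $m_k>0$ for some $k<n-1$, the bracket is still positive at $\gamma_d$ for $0<|a|<\lambda$. There is then a window above $\gamma_d$ where the $\pi$-front is unstable but cannot decompose into stable fronts. A related window, caused by a derivative term, was found perturbatively for $n=2$ in [3].

The distinction matters for the gradient simulations of [2]. Equation (2) gives $\gamma_d\approx0.65$ for their 6:1 model and $\gamma_d\approx0.69$ for their 8:1 model, whereas they used $\gamma=0.9$ and $\gamma=0.75$. By (C), the fronts seen there cannot separate indefinitely as stable fronts. The attraction in (14) is exponentially weak, so this is compatible with a simulation of finite length. We have not determined the final state in the window. Nor have we treated $\gamma=\gamma_d$ or large nongradient terms.

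The criterion $\kappa_\theta<\kappa_r$ involves only the relaxation of uniform oscillations. In a nearly gradient medium described by Eq. (1), the threshold could therefore be predicted from the response of a locked state to small amplitude and phase kicks. It could then be compared with front experiments in the light-forced Belousov-Zhabotinsky reaction [4].

---

[1] P. Coullet, J. Lega, B. Houchmanzadeh, and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[2] C. Elphick, A. Hagberg, and E. Meron, Phys. Rev. Lett. **80**, 5007 (1998).

[3] C. Elphick, A. Hagberg, and E. Meron, Phys. Rev. E **59**, 5285 (1999).

[4] A. L. Lin *et al.*, "Four-phase patterns in forced oscillatory systems," arXiv:nlin/0003047.

[5] S. Alama, L. Bronsard, A. Contreras, and D. Pelinovsky, "Domain walls in the coupled Gross-Pitaevskii equations," arXiv:1309.1222.

[6] A. Aftalion and C. Sourdis, "Interface layer of a two-component Bose-Einstein condensate," arXiv:1509.08328.

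[7] A. Farina, B. Sciunzi, and N. Soave, "Monotonicity and rigidity of solutions to some elliptic systems with uniform limits," arXiv:1704.06430.

[8] Y. Wu, K.-P. Xie, and Y.-L. Zhou, "Classification of Abelian domain walls," arXiv:2205.11529.

[9] E. Risler, "Global relaxation of bistable solutions for gradient systems in one unbounded spatial dimension," arXiv:1604.00804.

[10] S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).

[11] S.-I. Ei, J. Dyn. Differ. Equ. **14**, 85 (2002).

[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981), Secs. 5.2 and 6.1.
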